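\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\og}{\overline{g}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Minimal geodesic spheres in projective spaces]{A short proof that the minimal geodesic spheres determine the Fubini-Study metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\og$ be the Fubini-Study metric of $\CP^n$ or $\HP^n$, $n\geq2$.
D. Guajardo showed that if all the minimal geodesic spheres of $\og$ are also minimal for a metric $g$, then $g$ is a constant multiple of $\og$.
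We give a short proof, with no Killing tensors and no distinction of cases.
It also covers the Cayley plane, which was left open.

In an independent section, we remove the assumption that $2n-1$ is prime from his theorem on conformal deformations of $\CP^n$.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric is called \textit{Zoll} when its geodesics are simple closed curves with a common length.
The model examples are the compact rank-one symmetric spaces $\Sph^n$, $\RP^n$, $\CP^n$, $\HP^n$, and $\OP^2$ (see \cite{Bes}).
We write $\og$ for the standard metric of each of them, and on the last three we refer to it as the Fubini-Study metric.

L. Ambrozio, F. Marques, and A. Neves \cite{AMN} introduced a version of this notion in codimension one.
A \textit{Zoll family of minimal hypersurfaces} is a smooth family of closed embedded minimal hypersurfaces with exactly one member tangent to each tangent hyperplane.
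By a theorem of G. Martins \cite{Mar} (see also C. Lange \cite{Lan}), only spheres and real projective spaces carry such families.
The situation changes if one asks for exactly one member for each \textit{oriented} hyperplane, as D. Guajardo does in \cite{Gua}.
Each of the spaces $M=\CP^n,\HP^n,\OP^2$ has one minimal geodesic sphere $\Sigma_\sigma$ around each point $\sigma$, and $\overline{\mathcal{F}}=\{\Sigma_\sigma\}_{\sigma\in M}$ is an \textit{oriented Zoll family} in this sense.

One can fix a family of hypersurfaces and ask which metrics make all of them minimal.
T. Hangan \cite{Han} did this for the hyperplanes of $\R^n$, and the equators of $\Sph^n$ were treated in \cite{AMN} (see the survey \cite{Amb}).
Both problems have solutions of non-constant curvature.
For $\overline{\mathcal{F}}$ there are only the obvious solutions.

\begin{thm}\label{thm main}
Let $M$ be $\CP^n$ or $\HP^n$ with $n\geq2$, or $\OP^2$.
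Suppose that every $\Sigma_\sigma\in\overline{\mathcal{F}}$ is minimal with respect to a Riemannian metric $g$ on $M$.
Then $g$ is a constant multiple of $\og$.
\end{thm}

For $\CP^n$ and $\HP^n$ this is Guajardo's Theorem 1.1 in \cite{Gua}, where the case of $\OP^2$ is left open.
The purpose of this note is to give a simpler proof.

We keep the first idea of \cite{Gua}: each hyperplane is tangent to two spheres of the family, and comparing them splits the minimal equation into an algebraic and a differential condition on $g$.
In \cite{Gua}, the differential condition is converted into the Killing equation for a rescaling of $g$.
The algebraic one is solved by an extremal argument for $\CP^n$.
For $\HP^n$, it is solved by computing the coefficients of a quartic identity and going through the possible multiplicities of the eigenvalues of $g$.
A related splitting was used afterwards by L. Junior and I. Miranda \cite{JM} for spheres of prescribed mean curvature in space forms.

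Our argument uses only that the second fundamental form of the spheres is nondegenerate and is a quadratic polynomial in the normal vector.
With these two properties, a single Taylor expansion shows that every eigenspace of $g$ relative to $\og$ has more than half the dimension of $M$.
So $g$ is conformal to $\og$, and the differential condition then says that the conformal factor is constant.

\medskip

The second theorem of \cite{Gua} is about deformations.
On $\Sph^2$, every odd function is the initial velocity of a conformal deformation of $\og$ through Zoll metrics, by V. Guillemin \cite{Gui}, and \cite{AMN} contains the analogous statement for minimal hypersurfaces in $\Sph^n$.
Theorem 1.3 of \cite{Gua} excludes such deformations of $\CP^n$ when $2n-1$ is prime, a restriction that Guajardo expected to be unnecessary.
As a complement, we confirm this for $n\geq2$.

\begin{thm}\label{thm conformal}
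Let $g_t=e^{2\psi_t}\og$ be a smooth family of metrics on $\CP^n$, $n\geq2$, with $\psi_0=0$.
Suppose that $g_t$ has an oriented Zoll family of minimal hypersurfaces $\{\Sigma^t_\sigma\}$, smooth in $t$, such that $\Sigma_\sigma^0=\Sigma_\sigma$ and the $g_t$-area of $\Sigma^t_\sigma$ is independent of $t$.
Then $\frac{d}{dt}\big|_{0}\psi_t\equiv0$.
\end{thm}

Here the method is Guajardo's; what we add is the choice of a suitable prime divisor of $2n-1$.

\medskip

Section \ref{section preliminaries} recalls the geometry of geodesic spheres, and Section \ref{section main} proves Theorem \ref{thm main}.
Section \ref{section conformal} and the Appendix concern only Theorem \ref{thm conformal}.

\section{Preliminaries and notations}\label{section preliminaries}

Here we write the second fundamental form of the minimal geodesic spheres as a polynomial in the normal vector.
The material is classical.

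\medskip

Let $M$ be as in Theorem \ref{thm main}, let $m$ be its real dimension, and set $a=1,3,7$ in the complex, quaternionic, and octonionic case, respectively.
Note that $m-1>a$.
We write $\inner{\cdot}{\cdot}$, $\onabla$, and $R$ for the metric $\og$, its connection, and its curvature tensor.
Lengths, orthogonal complements, and geodesics refer to $\og$ unless $g$ is mentioned.
The trace of a bilinear form with respect to $g$ is denoted by $\tr_g$.

We scale $\og$ to have injectivity radius $\pi/2$.
The tensor $R$ is parallel and, for a unit vector $v$, the self-adjoint operator $R_v:=R(\cdot,v)v$ has on $v^\perp$ the eigenvalues $1$ and $4$, the latter with multiplicity $a$ (see Chapter 3 of \cite{Bes}).
Thus, along a unit speed geodesic, the normal Jacobi fields vanishing at $s=0$ are spanned by fields $\sin(s)E(s)$ and $\sin(2s)E(s)$, with $E$ parallel and in the respective eigenspace.
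It follows that a geodesic sphere of radius $r<\pi/2$, at a point where its inward unit normal is $v$, has principal curvatures
\begin{equation}\label{eq principal}
\cot r\qquad\text{and}\qquad 2\cot 2r=\cot r-\tan r
\end{equation}
on these two eigenspaces of $R_v$.
Its mean curvature $(m-1)\cot r-a\tan r$ vanishes exactly for the radius $r=\rho$ given by\footnote{For $\OP^2$ this gives $\cos^2\rho=7/22$. The value $7/15$ listed in Section 2 of \cite{Gua} is $\cot^2\rho$.}
$$\tan^2\rho=\frac{m-1}{a}>1.$$
So $\Sigma_\sigma$ is the sphere of center $\sigma$ and radius $\rho$, and $\pi/4<\rho<\pi/2$.

\begin{lem}\label{lem h}
For $x\in M$, there are symmetric bilinear forms $h_v$ on $T_xM$, one for each $v\in T_xM$, such that
\begin{itemize}
\item[$i)$] $v\mapsto h_v$ is a homogeneous polynomial map of degree two;
\item[$ii)$] $h_v(v,\cdot)=0$;
\item[$iii)$] if $|v|=1$, then $h_v|_{v^\perp}$ is nondegenerate;
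\item[$iv)$] if $|v|=1$, then $h_v|_{v^\perp}$ is the second fundamental form of $\Sigma_{\exp_x(\rho v)}$ at $x$ with respect to the normal $v$.
\end{itemize}
\end{lem}
\begin{proof}
Define
$$h_v(X,Y)=\Big(\cot\rho+\frac{\tan\rho}{3}\Big)\big(|v|^2\inner{X}{Y}-\inner{v}{X}\inner{v}{Y}\big)-\frac{\tan\rho}{3}\inner{R_vX}{Y}.$$
Properties $i)$ and $ii)$ are clear.
Let $|v|=1$.
The sphere $\Sigma_{\exp_x(\rho v)}$ passes through $x$ with inward normal $v$, by the Gauss Lemma.
On the two eigenspaces of $R_v$ in $v^\perp$, the eigenvalues of $h_v$ are the numbers (\ref{eq principal}) for $r=\rho$, which gives $iv)$.
Neither of them is zero since $\pi/4<\rho<\pi/2$, which gives $iii)$.
\end{proof}

\section{The complex, quaternionic, and octonionic cases}\label{section main}

We now prove Theorem \ref{thm main}, for all the spaces at once.

\medskip

The first lemma is Guajardo's comparison of two tangent spheres (Lemma 3.3 and Corollary 3.4 of \cite{Gua}), carried out without defining functions.

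\begin{lem}\label{lem split}
Let $g$ be as in Theorem \ref{thm main}.
Then
\begin{equation}\label{eq trace}
\tr_g(h_v|_{v^\perp})=0\quad\text{for all }v\neq0.
\end{equation}
\end{lem}
\begin{proof}
By homogeneity, we may assume that $v\in T_xM$ is a unit vector.
Let $D=\nabla^g-\onabla$ be the difference of the Levi-Civita connections, which is a tensor.
The two spheres $\Sigma_{\exp_x(\pm\rho v)}$ have tangent space $v^\perp$ at $x$.
If $N$ is a $g$-unit $g$-normal to this hyperplane, then $g(\cdot,N)$ is a nonzero multiple of $\inner{\cdot}{v}$, as both have kernel $v^\perp$.
So, up to this factor, the second fundamental forms at $x$ of the two spheres in $(M,g)$ are
$$\inner{\nabla^g_XY}{v}=\inner{\onabla_XY}{v}+\inner{D(X,Y)}{v}=\pm h_v(X,Y)+\inner{D(X,Y)}{v}.$$
Here $X,Y$ are fields tangent to the sphere in question, and we used $iv)$ and $h_{-v}=h_v$.
Both forms have zero $g$-trace on $v^\perp$, and their difference is $2h_v$.
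\end{proof}

The second lemma is linear algebra.
As in Lemma 6.2 of \cite{Gua}, we describe $g$ by a self-adjoint operator $B$.
The new step is the expansion (\ref{eq taylor}) and the dimension count that follows it.

\begin{lem}\label{lem algebra}
Let $(V,\inner{\cdot}{\cdot})$ be a Euclidean space of dimension $m$, with symmetric bilinear forms $h_v$, $v\in V$, satisfying $i)$, $ii)$, and $iii)$.
Any inner product $g$ on $V$ that satisfies (\ref{eq trace}) is a multiple of $\inner{\cdot}{\cdot}$.
\end{lem}
\begin{proof}
Let $B$ be the positive self-adjoint operator with $g(BX,Y)=\inner{X}{Y}$.
By $i)$, there is a symmetric bilinear form $\tau$ on $V$ with $\tau(v,v)=\tr_g h_v$.
For $v\neq0$, the vector $Bv$ is $g$-orthogonal to $v^\perp$, and $g(Bv,Bv)=\inner{v}{Bv}$.
By (\ref{eq trace}), only this direction contributes to the trace, so
$$\tau(v,v)=\frac{h_v(Bv,Bv)}{\inner{v}{Bv}}.$$

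Take a unit eigenvector $e$ of $B$, with eigenvalue $\lambda$, and any $w\in V$.
Put $u=(B-\lambda)w$.
For $v=e+tw$ we have $Bv=\lambda v+tu$, so $h_v(Bv,Bv)=t^2h_v(u,u)$ by $ii)$.
Therefore, as $t\to0$,
\begin{equation}\label{eq taylor}
\tau(e,e)+2t\,\tau(e,w)+t^2\tau(w,w)=\frac{t^2}{\lambda}\,h_e(u,u)+O(t^3).
\end{equation}
The coefficient of $t$ gives $\tau(e,w)=0$.
Since $w$ is arbitrary and the eigenvectors of $B$ span $V$, we get $\tau=0$.
The coefficient of $t^2$ now gives $h_e(u,u)=0$.

By polarization, $h_e$ vanishes on $U\times U$, where $U=(B-\lambda)V\subseteq e^\perp$.
In other words, $U$ lies in its own $h_e$-orthogonal complement in $e^\perp$.
By $iii)$, that complement has dimension $m-1-\dim U$.
Hence $\dim U<m/2$, that is,
$$\dim\ker(B-\lambda)>m/2.$$
This holds for every eigenvalue $\lambda$ of $B$, so $B$ has only one eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
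By Lemmas \ref{lem split} and \ref{lem algebra}, $g=e^{2\varphi}\og$ for a smooth function $\varphi$.
The mean curvatures of a hypersurface with $\og$-unit normal $v$ are then related by the usual formula
$$e^{\varphi}H_g=H_{\og}-(m-1)\,d\varphi(v).$$
Every unit vector $v$ is normal to some $\Sigma_\sigma$, for which $H_g=H_{\og}=0$.
Thus $d\varphi=0$, and $\varphi$ is constant because $M$ is connected.
\end{proof}

The proof is local, so it applies equally to a metric $g$ defined only on a connected open subset of $M$.
It also shows where $\Sph^n$ and $\RP^n$ differ: their equators are totally geodesic, so $iii)$ fails and (\ref{eq trace}) is empty.

\section{Conformal deformations of the complex projective space}\label{section conformal}

We turn to Theorem \ref{thm conformal}, following the plan of Section 5 of \cite{Gua}.
Now $M=\CP^n$ with $n\geq2$, and we write $p=2n-1=\tan^2\rho$.

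\medskip

Let $\mathcal{H}_k$, $k\geq0$, be the eigenspaces of the Laplacian of $(\CP^n,\og)$.
We use the classical mean value formula (Chapter IV, Proposition 2.4 and Chapter V, Theorem 4.5 of \cite{Hel}): the average of $f\in\mathcal{H}_k$ over the geodesic sphere of center $\sigma$ and radius $r<\pi/2$ is $\phi_k(r)f(\sigma)$, where
\begin{equation}\label{eq spherical}
\phi_k(r)=\frac{P_k^{(n-1,0)}(\cos2r)}{P_k^{(n-1,0)}(1)}=(\cos r)^{2k}\sum_{j=0}^k\binom{k}{j}^2\frac{(-\tan^2r)^j}{\binom{n+j-1}{j}}.
\end{equation}
The second equality is the expansion (4.3.2) of \cite{Sze} for the Jacobi polynomials.

\begin{lem}\label{lem nonzero}
We have $\phi_k(\rho)\neq0$ for every $k\geq0$.
\end{lem}
\begin{proof}
Write $p$ as a product of powers of distinct primes.
Let $Q$ be the largest of these powers, and let $\ell$ be its prime.
By Lemma \ref{lem binomial} of the Appendix, the rational number $p^j/\binom{n+j-1}{j}$ has positive $\ell$-adic valuation for each $j\geq1$.
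So, for $r=\rho$, the sum in (\ref{eq spherical}) is $1$ plus terms of positive valuation, and it cannot vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conformal}]
Let $f=\frac{d}{dt}\big|_0\psi_t$, and differentiate the $g_t$-area of $\Sigma_\sigma^t$ at $t=0$.
The motion of the hypersurface contributes nothing, since $\Sigma_\sigma$ is minimal.
What remains is
$$(2n-1)\int_{\Sigma_\sigma}f\,dA_{\og}=0,\quad\forall\sigma\in\CP^n.$$
As $f$ is smooth, its expansion $f=\sum_kf_k$ with $f_k\in\mathcal{H}_k$ converges uniformly.
Averaging term by term gives $\sum_k\phi_k(\rho)f_k=0$, again with uniform convergence.
By orthogonality and Lemma \ref{lem nonzero}, every $f_k$ is zero.
\end{proof}

\section{Appendix}\label{section appendix}

It remains to prove the fact about binomial coefficients used in Lemma \ref{lem nonzero}.

\begin{lem}\label{lem binomial}
Let $n\geq2$, and let $Q$ be the largest prime power dividing $p=2n-1$.
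Then $Q^j$ does not divide $\binom{n+j-1}{j}$ for any $j\geq1$.
\end{lem}
\begin{proof}
The partial fraction decomposition
$$\binom{n+j-1}{j}^{-1}=\sum_{i=0}^{j-1}(-1)^i\binom{j-1}{i}\frac{j}{n+i}$$
shows that $\binom{n+j-1}{j}$ divides the least common multiple of $n,\ldots,n+j-1$.
So, if the lemma fails for some $j$, then $Q^j$ divides $n+i$ for some $0\leq i<j$.
In particular, $Q$ divides $2(n+i)-p=2i+1$, and hence $Q\leq2j-1$.

The prime powers in the factorization of $p$ are distinct odd numbers in $[3,Q]$.
There are at most $(Q-1)/2\leq j-1$ of them, so $p\leq Q^{j-1}$.
Also, $2i+1\leq2j-1\leq3^{j-1}\leq Q^{j-1}$.
Adding these two bounds gives $n+i\leq Q^{j-1}$, which is impossible for a positive multiple of $Q^j$.
\end{proof}

\end{document}
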